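\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}

\title{Positive flag curvature beyond the rank inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real, complex and quaternionic Stiefel manifolds $V_k(\F^n)$ with $n\geq12k$ admit Finsler metrics of positive flag curvature, as do their products in a similar range. So the corank $\rk\fg-\rk\fh$ of a compact coset space $G/H$ carrying a positively curved Finsler metric can be arbitrarily large, even when $G$ is simple. We also prove that every compact coset space with finite fundamental group admits a reversible Finsler metric which has non-negative flag curvature and satisfies the (FP) condition of Xu and Deng.
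\smallskip

\noindent\textbf{Mathematics Subject Classification (2020)}: 53C60, 53C20, 53C30.

\noindent\textbf{Key words}: flag curvature, rank inequality, Stiefel manifold, Jacobi curve, (FP) condition
\end{abstract}

\maketitle

\section{Introduction}

A Finsler space is \emph{positively curved} if all its flag curvatures are positive. If a compact coset space $G/H$ has a positively curved invariant Finsler metric, then
\begin{equation}\label{rank}
\rk\fg\leq\rk\fh+1.
\end{equation}
This rank inequality is the starting point of the classification results in \cite{XDHH,XZ}. M.~Xu and S.~Deng \cite{XD} introduced the weaker \emph{(FP) condition}, which asks that every tangent plane contain a pole with positive flag curvature. Xu \cite{Xu19} proved that \eqref{rank} remains true for geodesic orbit Finsler spaces with $K\geq0$ and the (FP) condition.

The \emph{corank} $\rk\fg-\rk\fh$ is a homotopy invariant of $G/H$, namely the total rank of the odd homotopy groups minus that of the even ones. So one may ask whether these theorems reflect a restriction that curvature imposes on the manifold, or only one imposed by symmetry.

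\begin{question}\label{q1}
Is the corank bounded among the compact coset spaces which carry a positively curved Finsler metric, invariant or not?
\end{question}

\begin{question}\label{q2}
Which compact coset spaces carry a Finsler metric with $K\geq0$ and the (FP) condition?
\end{question}

The strongest results we know on Question \ref{q1} are Riemannian and very recent. Positive sectional curvature has been constructed on $S^2\times S^2$ by Brendle and Hung \cite{BH}, on $S^2\times S^3$ and $S^3\times S^3$ by Guo, Fang and Lu \cite{GFL1,GFL2}, on $S^7\times S^7$ by Li and Petersen \cite{LP}, and on some further products of spheres \cite{P1,P2}. All these examples have corank at most two. Our main theorem shows that there is no bound. Let $V_k(\F^n)$ be the manifold of orthonormal $k$-frames in $\F^n$, where $\F=\R$, $\C$ or $\HH$.

\begin{theorem}\label{main}
If $n\geq12k$, then $V_k(\F^n)$ admits a Finsler metric of positive flag curvature. More generally, so does
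$$V_{k_1}(\F_1^{n_1})\times\cdots\times V_{k_m}(\F_m^{n_m})$$
whenever $n_j\geq12(k_1+\cdots+k_m)$ for all $j$.
\end{theorem}

For example, $SU(n)/SU(n-k)$ and $Sp(n)/Sp(n-k)$ have corank $k$. The metrics in Theorem \ref{main} are smooth and strongly convex, but we do not claim that they are reversible. The constant $12$ is not optimized. However, the proof needs $n$ to be large relative to $k$, and it does not apply to the compact Lie groups themselves.

Concerning Question \ref{q2}, Xu and Deng \cite{XD} found examples of corank one among circle bundles over Hermitian symmetric spaces. Xu \cite{Xu17} obtained the (FP) condition on all simply connected compact coset spaces by gluing Killing navigations, but without the condition $K\geq0$. We show that both conditions can be achieved together.

\begin{theorem}\label{main2}
Let $G$ be a compact connected Lie group, and let $G/H$ have finite fundamental group and dimension at least two. Then each normal homogeneous Riemannian metric on $G/H$ is a $C^\infty$ limit of reversible Finsler metrics with $K\geq0$ and the (FP) condition.
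\end{theorem}

The proof of Theorem \ref{main} starts from an idea of Lempert and Sz\H{o}ke \cite{LS}: curvature is non-negative if the Jacobi fields extend to complex time with a certain positivity. (See \cite{DK} for the related Monge--Amp\`ere foliations in Finsler geometry.) We imitate, to second order, a displacement of the manifold in an imaginary direction of its complexification. Such deformations are familiar from the work of Bryant \cite{Br} and LeBrun and Mason \cite{LM} on surfaces whose geodesics are closed. In our case the curvature becomes a sum of squares up to a third order error. The resonances caused by flat tori are removed by starting from a norm which is convex but not strictly convex. A Katok type drift \cite{Zi} supplies enough frequencies to make the sum of squares positive.

In Section 2, we express flag curvature through Jacobi curves. In Section 3, we construct the initial norm and the frequency projections. In Section 4, we prove a curvature estimate which is valid on every compact Lie group. Theorems \ref{main} and \ref{main2} are proved in Sections 5 and 6.

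\section{Preliminaries}

\subsection{Flag curvature and Jacobi curves}

We refer to \cite{BCS} for Finsler geometry and to \cite{AD} for curves of Lagrangian subspaces.

A \emph{Hamiltonian} on $M$ is a smooth function on $T^*M\backslash0$ which is positively homogeneous of degree one. Its flow descends to $\Sigma=(T^*M\backslash0)/\R_+$ and preserves the contact distribution $D$. The form $\omega=dp\wedge dq$ makes each $D_z$ a symplectic space, up to a positive factor. The tangent spaces to the fibers of $\Sigma\to M$ form a Lagrangian subbundle $\cV\subset D$.

Let $h>0$ be a Hamiltonian with flow $\varphi_t$. Its \emph{Jacobi curve} at $z\in\Sigma$ is $t\mapsto(\varphi_t^*\cV)_z\subset D_z$. For a smooth section $U(t)$ of a curve of Lagrangian subspaces, put
$$Q(U)=\frac{\partial^2}{\partial t\,\partial s}\Big|_{t=s=0}\frac{\omega(U(t),U(s))}{t-s},\qquad \|U\|=|U(0)|+|U'(0)|.$$

\begin{lemma}\label{jacobi}
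Suppose that $Q(U)>0$ for all sections $U$ of all Jacobi curves of $h$ with $\|U\|\neq0$. Then $h$ is dual to a positively curved Finsler metric.
\end{lemma}

\begin{proof}
If $U(t)=tU_1(t)$, then $Q(U)=\omega(U_1'(0),U_1(0))$ is the fiberwise Hessian of $h$ evaluated on $U_1(0)\in\cV_z$. So $h$ is strongly convex, and it is dual to a Finsler metric.

Let $y$ be the unit vector corresponding to $z$. In a parallel orthonormal frame along its geodesic, $D_z$ is the space of initial data $(J(0),J'(0))$ of the normal Jacobi equation $J''+R(t)J=0$, and $\omega$ is the Wronskian. Near $t=0$ the sections of the Jacobi curve are $U(t)=(-S(t)v(t),v(t))$, where $v(t)$ is arbitrary and $S(t)=t+\frac13t^3R_y+O(t^4)$ is symmetric. Hence
\begin{equation}\label{QK}
Q(U)=|v'(0)|^2+\tfrac13\langle R_yv(0),v(0)\rangle_y.
\end{equation}
Taking $v(t)$ constant, we get $K>0$.
\end{proof}

Formula \eqref{QK} holds for every Finsler metric. In it, $v(0)$ corresponds to $U(0)\in\cV_z$ under the differential of the Legendre map.

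\subsection{Lifting to the group}\label{lift}

Let $G$ be a compact connected Lie group, and fix an invariant inner product on $\fg$. By left translations, $T^*G=G\times\fg$ and $\Sigma=\{(g,\mu):|\mu|=1\}$. At $z=(g,\mu)$ we have
$$D_z=\{(q,p):q,p\in\mu^\perp\},\qquad\cV_z=\{q=0\},$$
$$\omega((q,p),(\tilde q,\tilde p))=\langle p,\tilde q\rangle-\langle\tilde p,q\rangle-\langle\mu,[q,\tilde q]\rangle.$$

Let $H$ be a closed subgroup and $\fm=\fh^\perp$. The flow of a right $H$-invariant Hamiltonian on $G$ preserves $G\times\fm$. It covers the flow of the induced Hamiltonian on $T^*(G/H)=G\times_H\fm$. The projection from $G\times\fm$ respects $\omega$, and it maps each $\{g\}\times\fm$ isomorphically onto a cotangent fiber. So every section $U$ of a Jacobi curve on $G/H$ lifts to a section $(q(t),p(t))$ of a Jacobi curve on $G$, with $\mu\in\fm$ and $p(t)\in\fm$. We call such sections \emph{horizontal}. The lift has the same value of $Q$, and its 1-jet is nonzero if that of $U$ is.

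\subsection{Invariant norms with a drift}\label{background}

An \emph{invariant norm} will mean a positive, smooth, $\Ad(G)$-invariant function $\Phi$ on $\fg\backslash0$ which is convex and positively homogeneous of degree one. Strict convexity is not required. At $\mu\neq0$ put
$$\xi=\nabla\Phi(\mu),\qquad A=\mathrm{Hess}\,\Phi(\mu)\geq0,\qquad B=\ad\,\xi,\qquad C(t)=\int_0^te^{sB}A\,ds.$$
Invariance gives $[\xi,\mu]=0$, $AB=BA$ and $A\circ\ad\,\mu=B$. For $a\in\fg$, the Hamiltonian
\begin{equation}\label{h}
h(g,\mu)=\Phi(\mu)+\langle a,\Ad_g\mu\rangle
\end{equation}
has the flow
\begin{equation}\label{flow}
\varphi_t(g,\mu)=(e^{ta}ge^{t\xi},\mu),\qquad d\varphi_t(q,p)=(e^{-tB}(q+C(t)p),p).
\end{equation}
Its Jacobi curve $\Lambda_0(t)$ consists of the vectors $U_0(t,p)=(-C(t)p,p)$. Since $d\varphi_sU_0(t,p)=U_0(t-s,p)$, we have
\begin{equation}\label{kernel}
\omega(U_0(t,p),U_0(s,\tilde p))=\langle C(t-s)p,\tilde p\rangle.
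\end{equation}
We extend all forms complex bilinearly. Then \eqref{kernel} holds for complex $t,s,p,\tilde p$. In particular, for $\mathrm{Im}\,t\geq0$ and $u=U_0(t,p)$,
\begin{equation}\label{positive}
-i\omega(u,\bar u)=\int_0^{2\,\mathrm{Im}\,t}\langle e^{i\rho B}Ap,\bar p\rangle\,d\rho\geq0,
\end{equation}
because $e^{i\rho B}$ is a positive Hermitian operator commuting with $A$.

\section{Some techniques for separating frequencies}

Along the flow \eqref{flow}, a matrix coefficient of $G$ oscillates with frequencies of the form $\lambda+\kappa(\xi)$, where $\kappa$ is a weight and $\lambda$ depends on $a$. We want to separate the positive frequencies from the negative ones smoothly. So we choose $\Phi$ such that a frequency can change its sign only by vanishing on an open set.

\subsection{A norm adapted to the resonances}

Let $\ft$ be a Cartan subalgebra of $\fg$, and let $\Gamma$ be a finite orthogonal group of $\ft$ containing the Weyl group.

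\begin{lemma}\label{norm}
Let $\mathcal K\subset\ft^*$ be a finite $\Gamma$-invariant spanning set, and let $\mathcal L\subset\R$ be finite and nonempty. There is $r>0$ such that, for each sufficiently small $\epsilon>0$, some invariant norm $\Phi$ has the following properties.
\begin{enumerate}
\item $\Phi(\mu)\geq r|\mu|$, and $\Phi|_\ft$ is $\Gamma$-invariant.
\item Every point of $\ft\backslash0$ has a neighborhood in $\ft$ on which none of the functions $\lambda+\kappa(\nabla\Phi)$, with $\lambda\in\epsilon\mathcal L$ and $\kappa\in\mathcal K$, takes both a positive and a negative value.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ run through the affine functions $\lambda+\kappa$ on $\ft$, and consider the $\Gamma$-invariant polytope $P=\{\sum_\sigma|\sigma|\leq1\}$. The sum is constant on each proper face of $P$, so each convex summand $|\sigma|$ is affine there. Thus no $\sigma$ changes its sign on a proper face.

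For a vertex $v$, let $o_v$ be the point nearest to $0$ in the common zero set of those $\sigma$ which vanish at $v$. Then $|o_v|=O(\epsilon)$. So there is $r>0$ such that, for small $\epsilon$, $P$ contains the ball of radius $2r$ and $|o_v|\leq r$ for all $v$.

Let the $\tau_v$ be independent random variables with the same smooth density, supported in a short interval $(0,\tau)$. Put $\hat v=v+\tau_v(v-o_v)$, and define on $\ft$
$$\Phi(\mu)=\mathbb E\max_v\langle\mu,\hat v\rangle.$$
This function is convex, homogeneous and $\Gamma$-invariant. For small $\tau$, each $\sigma(\hat v)$ has the same sign as $\sigma(v)$, and it vanishes when $\sigma(v)$ does.

Let $\mu_0$ be a unit vector, and consider the face of $P$ on which $\langle\mu_0,\cdot\rangle$ is maximal. Its vertices satisfy $\langle\mu_0,v-o_v\rangle\geq r$, which proves (1). For $\mu$ near $\mu_0$ and $\tau$ small, the maximum defining $\Phi$ is attained only at vertices of this face. By compactness, one $\tau$ works for a finite cover of the unit sphere by such neighborhoods. On each of them, the relevant variables $\langle\mu,\hat v\rangle$ have densities which depend smoothly on $\mu$, so $\Phi$ is smooth. Moreover, $\nabla\Phi(\mu)$ is the expectation of the maximizing $\hat v$. This proves (2).

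The invariant extension of $\Phi$ to $\fg\backslash0$ is smooth by the $C^\infty$ Chevalley theorem \cite{Da}, and convex by Kostant's convexity theorem (see \cite{Le}). Its gradient at a point of $\ft$ lies in $\ft$.
\end{proof}

\subsection{Smooth sign operators}

\begin{lemma}\label{sign}
Let $\Phi$ be as in Lemma \ref{norm}, let $W$ be a unitary $G$-module with weights in $i\mathcal K$, and let $\lambda\in\epsilon\mathcal L$. There is a smooth equivariant map $\chi_\lambda:\fg\backslash0\to\mathrm{End}\,W$, homogeneous of degree zero, such that $\chi_\lambda(\mu)$ acts as $\mathrm{sign}(\lambda+\theta)$ on the $i\theta$-eigenspace of $\nabla\Phi(\mu)$ whenever $\lambda+\theta\neq0$.
\end{lemma}

\begin{proof}
By an invariant partition of unity on the unit sphere, it suffices to work near the orbit of a point $\mu_0\in\ft\backslash0$. Let $L$ be the centralizer of $\mu_0$, which is connected. A small ball $O$ around $\mu_0$ in the Lie algebra of $L$ is a slice, and each point of $O$ is $L$-conjugate to a point of $O\cap\ft$.

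For a weight $i\kappa$ of $W$, let $\bar\kappa$ be the average of $\kappa$ over the Weyl group of $L$. Let $\chi$ act on the corresponding weight space as $1$ if $\lambda+\bar\kappa(\nabla\Phi)\geq0$ on $O\cap\ft$, and as $-1$ otherwise. Since $\bar\kappa$ depends only on the restriction of $\kappa$ to the center of $L$, the operator $\chi$ commutes with $L$.

The function $\lambda+\kappa(\nabla\Phi)$ does not change its sign on $O\cap\ft$, and $\lambda+\bar\kappa(\nabla\Phi)$ is its average over the Weyl group of $L$. So $\chi$ has the required signs at all points of $O\cap\ft$, and hence of $O$. We extend it equivariantly.
\end{proof}

By equivariance, $\chi_\lambda(\mu)$ commutes with every element of $\fg$ that commutes with $\mu$, in particular with $\nabla\Phi(\mu)$.

We say that a complex valued Hamiltonian has \emph{non-negative frequencies} if its restriction to each trajectory of \eqref{flow} is a finite linear combination of functions $e^{i\sigma t}$ with $\sigma\geq0$.

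Suppose that the eigenvalues of $a$ on $W$ lie in $i\epsilon\mathcal L$. For $b\in W^*$, let $b_\lambda$ be the composition of $b$ with the projection onto the $i\lambda$-eigenspace of $a$. Let $E$ be a $W$-valued Hamiltonian on $G$ which is equivariant for left translations. Then $\ell=b\circ E$ is the sum of the two functions
\begin{equation}\label{split}
\ell^\pm(g,\mu)=\frac12\sum_\lambda b_\lambda\big((1\pm\chi_\lambda(\Ad_g\mu))E(g,\mu)\big).
\end{equation}
By \eqref{flow}, both $\ell^+$ and $\overline{\ell^-}$ have non-negative frequencies. They are right $H$-invariant if $E$ is. We treat finite sums of such functions term by term. If $\ell$ is real, then
\begin{equation}\label{real}
\ell^++\overline{\ell^-}=\ell+i\,\mathrm{Im}(\ell^+-\ell^-).
\end{equation}

\section{A class of almost non-negatively curved deformations}

Let $h$ be as in \eqref{h}. Denote by $\mathsf L_f$ the Lie derivative along the contact vector field of a Hamiltonian $f$, and normalize the Poisson bracket by $\mathsf L_{\{f,f'\}}=[\mathsf L_f,\mathsf L_{f'}]$.

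\begin{theorem}\label{estimate}
Let $\ell$ be a real Hamiltonian on $G$ which is linear on the fibers. Let $\gamma_1,\gamma_2$ be Hamiltonians with non-negative frequencies, such that
$$f_1=\gamma_1+i\ell\qquad\mbox{and}\qquad f_2=\gamma_2+\tfrac i2\{\gamma_1,\ell\}$$
are real. Let $\Psi_\delta$ be the time one map of $\delta f_1+\delta^2f_2$, and put $\Lambda_\delta(t)=(\varphi_t^*\Psi_\delta^*\cV)_z$. Then there are $c_1,c_2>0$ such that
$$Q(U)\geq c_1\int_1^2\mathrm{dist}\big(U(0)+tU'(0),\Lambda_\delta(t)\big)^2dt-c_2\delta^3\|U\|^2$$
for all small $\delta>0$, all $z\in\Sigma$ and all sections $U$ of $\Lambda_\delta$.
\end{theorem}

\begin{proof}
By compactness we may work in a small coordinate neighborhood $O\subset\Sigma$. Choose linear coordinates $(u_+,u_-)$ on $D_z\otimes\C$, smooth in $z$, in which $-i\omega(u,\bar u)=|u_+|^2-|u_-|^2$. The complexification of a real Lagrangian subspace is the graph $u_-=Zu_+$ of a unitary matrix. Let
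$$Z^\delta(t)=Z_0(t)+\delta Z_1(t)+\delta^2Z_2(t)+\cdots$$
be the matrix of $\Lambda_\delta(t)$, with its Taylor expansion in $\delta$.
\smallskip

\noindent\textbf{Claim 1:} \emph{$Z_0$, $Z_1$ and $Z_2$ are bounded for $t\in\R$, uniformly in $z$.}

The bundle $\Psi_\delta^*\cV$ is a graph $q=T_\delta p$, where $T_\delta$ is smooth in $\delta$ and on the compact manifold $\Sigma$. Writing $(f_1)_{\mu\mu}$ for the fiberwise Hessian, we have
\begin{equation}\label{T}
T_\delta=-\delta(f_1)_{\mu\mu}+O(\delta^2).
\end{equation}
By \eqref{flow},
\begin{equation}\label{graph}
\Lambda_\delta(t)=\{(q,p):q=(e^{tB}T_\delta(\varphi_tz)-C(t))p\}.
\end{equation}
This is the image of $\Lambda_0(t)$ under the shear $(q,p)\mapsto(q+e^{tB}T_\delta(\varphi_tz)p,p)$. Since $e^{tB}$ is orthogonal, the $\delta$-derivatives of the shear are bounded independently of $t$. Since $Z_0(t)$ is unitary, Claim 1 follows.
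\smallskip

\noindent\textbf{Claim 2:} \emph{$Z_0$, $Z_1$ and $Z_2$ extend to bounded holomorphic functions on the half plane $\mathrm{Im}\,t>0$.}

Let $\mathcal A$ be the set of smooth functions of $(t,z)\in\R\times O$ with two properties: every derivative has at most polynomial growth in $t$, locally uniformly in $z$; and for each $z$ the Fourier transform in $t$ is supported in $[0,\infty)$. This set is closed under sums, products and differentiation. The derivatives of $\varphi_t$ grow polynomially, so $\gamma_j\circ\varphi_t\in\mathcal A$.

By \eqref{positive}, for $\mathrm{Im}\,t\geq0$ the vector $u=U_0(t,p)$ satisfies $|u_+|\geq|u_-|$. Hence the linear map $p\mapsto u_+$ has a uniformly bounded inverse. It follows that $Z_0$ extends holomorphically with norm at most one, and that its entries belong to $\mathcal A$.

Now we calculate modulo $\delta^3$. The Campbell--Hausdorff formula gives
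$$\Psi_\delta^*\equiv\exp(\delta\mathsf L_{\gamma_1}+\delta^2\mathsf L_{\gamma_2})\exp(i\delta\mathsf L_\ell).$$
The flow of $\ell$ is lifted from $G$, so the last factor preserves the sections of $\cV\otimes\C$. Therefore we obtain a frame of $\Lambda_\delta(t)$, modulo $\delta^3$, by applying
$$\exp(\delta\mathsf L_{\gamma_1\circ\varphi_t}+\delta^2\mathsf L_{\gamma_2\circ\varphi_t})$$
to the frame $(I,Z_0)$ of the distribution $\varphi_t^*\cV$ on $O$. This frame has the form $(P_+,P_-)$, with coefficients in $\mathcal A$ and with $P_+\equiv I$ modulo $\delta$. So the entries of $Z_1$ and $Z_2$, which are Taylor coefficients of $P_-P_+^{-1}$, belong to $\mathcal A$. They are bounded by Claim 1, so their Poisson integrals are bounded and holomorphic. This proves Claim 2.
\smallskip

Put $Z=Z_0+\delta Z_1+\delta^2Z_2$. Then $Z^*Z\equiv I$ modulo $\delta^3$ on $\R$. For real $s\neq t$, Claim 2 and Cauchy's theorem give
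$$\mathrm{p.v.}\!\int_\R\frac{Z(\tau)\,d\tau}{(\tau-s)(\tau-t)}=\pi i\,\frac{Z(s)-Z(t)}{s-t},$$
and the corresponding integral of a constant vanishes. Expanding the numerator below, we obtain the following identity for the coefficients of $1$, $\delta$ and $\delta^2$:
\begin{equation}\label{pick}
\int_\R\frac{(Z(\tau)-Z(s))^*(Z(\tau)-Z(t))}{(\tau-s)(\tau-t)}\,d\tau\equiv2\pi i\,\frac{I-Z(s)^*Z(t)}{t-s}.
\end{equation}

Write $U(t)=(x(t),Z^\delta(t)x(t))$. Then
$$\omega(U(t),U(s))=i\,x(s)^*\big(I-Z^\delta(s)^*Z^\delta(t)\big)x(t).$$
So $Q(U)$ is a Hermitian form in $x_0=x(0)$ and $x_1=x'(0)$, with coefficients smooth in $(\delta,z)$. Define
$$N^\delta(\tau)=\tau^{-2}\Big(\big(Z^\delta(\tau)-Z^\delta(0)\big)(x_0+\tau x_1)-\tau\,(Z^\delta)'(0)x_0\Big).$$
For fixed $x_0,x_1$, let $N_0,N_1,N_2$ be its first Taylor coefficients in $\delta$. They are smooth at $\tau=0$, and they are $O(1/|\tau|)$ at infinity by Claim 1. So their $L^2(\R)$ norms are $O(\|U\|)$, uniformly in $z$.

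Multiply \eqref{pick} by $x(s)^*$ and $x(t)$, and apply $\partial_s\partial_t$ at $s=t=0$. We get
$$2\pi Q(U)=\int_\R|N_0+\delta N_1+\delta^2N_2|^2d\tau+O(\delta^3\|U\|^2)\geq\int_1^2|N^\delta|^2d\tau-O(\delta^3\|U\|^2).$$
Finally, $\tau^2N^\delta(\tau)=Z^\delta(\tau)u_+-u_-$ for the vector $u=U(0)+\tau U'(0)$. Its length is comparable to the distance from $u$ to $\Lambda_\delta(\tau)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $k=k_1+\cdots+k_m$. Let $G$ be the product of the groups $SO(n_j)$, $U(n_j)$ or $Sp(n_j)$ belonging to the factors. Let $\cM$ be the direct sum of the spaces of $n_j\times k_j$ matrices over $\F_j$. It is a real $G$-module under left multiplication. Our manifold is the orbit $G/H$ of the element $X\in\cM$ formed by the standard frames. In the $j$-th factor, $\fm$ consists of the skew-Hermitian matrices whose lower right block of size $n_j-k_j$ vanishes. These matrices have rank at most $2k_j$.

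All complexifications below are taken over $\R$, and $i$ denotes the scalar of the complexification. We use the standard coordinates on $\ft$. Fix $a_0\in\ft$ such that
\begin{itemize}
\item its coordinates are nonzero and have distinct absolute values;
\item the roots take distinct nonzero values on $a_0$;
\item in each factor $U(n)$, at least $\lfloor n/2\rfloor$ coordinates have each sign.
\end{itemize}
The drift will be $a=\epsilon a_0$ with $\epsilon>0$. Put $W_1=(\fg\otimes\cM)_\C$ and $W_2=W_1\otimes W_1$.

\subsection{Choice of the vector field}

The following statement does not depend on $\epsilon$.

\begin{lemma}\label{generic}
There is a real linear form $b$ on $\fg\otimes\cM$ with the following property. Let $V=\F^n$ be the standard module of one of the factors, $E\subset V$ an $\F$-subspace of dimension at most $3k$, $\iota:V_\C\to\cM_\C$ a nonzero $G$-map, and $v\in\Ad(G)\fm$ a nonzero vector. Then $b_\lambda(v\otimes\iota(\eta))\neq0$ for some $\lambda<0$ and some $\eta\in E^\perp$.
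\end{lemma}

\begin{proof}
Let $S=V_\C$ if $\F=\R$. Otherwise let $S$ be either eigenspace, in $V_\C$, of the scalar multiplication by a fixed imaginary unit of $\F$. Then $S$ is irreducible. It has a basis of eigenvectors $s_l$ of $-ia$ with distinct eigenvalues $\alpha_l$. We have the following bounds.
$$\begin{array}{l|c|c}
&\F=\R,\C&\F=\HH\\\hline
\mbox{number of negative }\alpha_l&\geq\lfloor n/2\rfloor&n\\
\mbox{codimension of }S\cap(E^\perp)_\C\mbox{ in }S&\leq3k&\leq6k\\
d=\dim\mathrm{Hom}_G(S,\cM_\C)&\leq k&\leq2k
\end{array}$$

Let $N\subset\fg_\C$ be a root space on which $-i\,\ad\,a$ is negative, or a coordinate subspace of $\ft_\C$ of dimension at most $2k$. For nonzero $v'\in N$ and nonzero $\iota\in\mathrm{Hom}_G(S,\cM_\C)$, the vectors $v'\otimes\iota(s_l)$ with $\alpha_l<0$ are linearly independent. They lie in the sum $W_-\subset W_1$ of the negative eigenspaces of $-ia$. Up to scalars, the pairs $(v',\iota)$ form a variety of dimension at most $2k+d-2$. By a dimension count, a generic $b\in W_-^*$ therefore satisfies
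\begin{equation}\label{count}
\#\{l:\alpha_l<0,\ b(v'\otimes\iota(s_l))=0\}\leq2k+d-2
\end{equation}
for all these pairs. There are finitely many choices of $S$ and $N$, so one $b$ works for all of them. Since $W_-\cap\overline{W_-}=0$, this $b$ is the restriction of a real form.

Now let $V,E,\iota,v$ be given, and choose $S$ with $\iota|_S\neq0$. Let $\beta$ be the lowest eigenvalue of $-i\,\ad\,a$ occurring in $v$, and let $v'$ be the corresponding component. Since $v$ is real, either $\beta<0$ and $v'$ is a root vector, or $v'=v\in\ft$. In the second case $v$ has at most $2k$ nonzero coordinates. So \eqref{count} applies to $v'$.

In a subspace of $S$ of codimension $c$, all but $c$ of the $\alpha_l$ occur as the lowest eigenvalue of some vector. As $n\geq12k$, the table shows that more than $2k+d-2$ negative $\alpha_l$ occur in this way for $S\cap(E^\perp)_\C$. So this space contains a vector $\eta$ whose lowest component is $s_l$, with $\alpha_l<0$ and $b(v'\otimes\iota(s_l))\neq0$. For $\lambda=\beta+\alpha_l<0$ we get
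$$b_\lambda(v\otimes\iota(\eta))=b(v'\otimes\iota(s_l))\neq0.$$
The real or the imaginary part of $\eta$ has the required property.
\end{proof}

\subsection{Construction of the Hamiltonian}

Let $\Gamma$ be the group of signed permutations of the coordinates of $\ft$. Let $\mathcal K$ be a finite $\Gamma$-invariant set such that $i\mathcal K$ contains the weights of $\cM_\C$ and $W_2$. Let $\mathcal L$ be the set of eigenvalues of $-ia_0$ on $W_1\oplus W_2$. Take $\Phi$ from Lemma \ref{norm}, and define $h$ by \eqref{h}.

We have $|\nabla\Phi|\geq r$ independently of $\epsilon$. So we can fix $\epsilon$ so small that $h>0$ and, for every $\mu$, the operator norm of $\xi=\nabla\Phi(\mu)$ on $\cM$ exceeds $|\lambda|$ for all $\lambda\in\epsilon\mathcal L$. On $\ft$, the function $\Phi$ is convex and even in each coordinate. Hence, on each standard module,
\begin{equation}\label{even}
\xi\mbox{ vanishes on }\ker\mu,\qquad-\xi\mu\mbox{ is positive definite on the image of }\xi.
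\end{equation}

Take $b$ from Lemma \ref{generic}, and take the operators $\chi_\lambda$ on $\cM_\C$ from Lemma \ref{sign}. With $\nu=\Ad_g\mu$, put
$$\ell(g,\mu)=b(\nu\otimes gX),\qquad\ell^\pm(g,\mu)=\frac12\sum_\lambda b_\lambda\big(\nu\otimes(1\pm\chi_\lambda(\nu))gX\big).$$
The function $\ell$ is linear on the fibers. Since $\nabla\Phi(\nu)$ commutes with $\nu$, the functions $\ell^+$ and $\overline{\ell^-}$ have non-negative frequencies, as in \eqref{split}. Put $\gamma_1=-i(\ell^++\overline{\ell^-})$. By \eqref{real},
\begin{equation}\label{f1}
f_1=\gamma_1+i\ell=\mathrm{Im}\sum_\lambda b_\lambda(\nu\otimes\chi_\lambda(\nu)gX).
\end{equation}

Both $\gamma_1$ and $\ell$ are sums of components of equivariant $W_1$-valued Hamiltonians. So $\psi=\mathrm{Re}\{\gamma_1,\ell\}$ is a sum of components of equivariant $W_2$-valued Hamiltonians. Split it by \eqref{split}, and put $\gamma_2=-\frac i2(\psi^++\overline{\psi^-})$. Then $f_2=\gamma_2+\frac i2\{\gamma_1,\ell\}$ is real, so Theorem \ref{estimate} applies.

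All these functions are right $H$-invariant. Hence the homogeneous symplectomorphism $\Psi_\delta$ commutes with $H$ and preserves $G\times\fm$. The metric will be defined by the positive, right $H$-invariant Hamiltonian
$$h_\delta=h\circ\Psi_\delta^{-1}.$$

\subsection{The first variation in the flat directions}

Fix $z=(g,\mu)\in\Sigma$ with $\mu\in\fm$, and put
$$F(t)=(f_1)_{\mu\mu}(\varphi_tz),\qquad\mathcal D=\Big(\frac d{dt}\Big)^2\Big(\frac d{dt}+B\Big)^2.$$
By \eqref{f1}, $F(t)$ is the Hessian at $\mu$ of the function
\begin{equation}\label{fiber}
\tilde\mu\longmapsto\mathrm{Im}\sum_\lambda e^{i\lambda t}\,b_\lambda\big(ge^{t\xi}(\tilde\mu\otimes\chi_\lambda(\tilde\mu)X)\big).
\end{equation}
In particular, $F(t)$ is a finite trigonometric sum.

\begin{lemma}\label{key}
Let $w\in\fm$ be nonzero, with $w\perp\mu$ and $[w,\xi]=0$. Then $\mathcal D(F(t)w)$ does not vanish identically.
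\end{lemma}

\begin{proof}
We first choose a test vector. Let $\vartheta$ be the operator norm of $\xi$ on $\cM$. Choose a factor with standard module $V$ such that $V_\vartheta=\ker(\xi^2+\vartheta^2)\subset V$ is nonzero. The operators $-\xi\mu$ and $-\xi w$ preserve $V_\vartheta$ and are self-adjoint. The first one is positive definite there by \eqref{even}. So there are $c\in\R$ and a nonzero $u\in V_\vartheta$ such that
$$vu=0,\qquad\mbox{where }v=w-c\mu\in\fm\backslash0.$$
By homogeneity, $F(t)v=F(t)w$.

Let $E\subset V$ be the span of the columns of $X$, $\mu X$ and $wX$ in this factor. It has dimension at most $3k$, and it contains the images of $\mu$ and $w$. So $\mu$, $w$ and $\xi$ vanish on $E^\perp$, and $u\in E$. For $\eta\in E^\perp$ put
$$x=\eta u^*-u\eta^*\in\fg.$$
Then $[x,v]=0$, and both $x$ and $[x,\mu]$ lie in $\ker(B^2+\vartheta^2)$. Assume that $\mathcal D(F(t)v)=0$. Then the function
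$$\phi(t)=\langle F(t)v,[x,\mu]\rangle$$
has no frequencies other than $0$ and $\pm\vartheta$.

We now calculate $\phi$. Put $\mu_s=\mu+sv$, $\chi=\chi_\lambda(\mu)$ and $\chi'=\frac d{ds}|_{s=0}\chi_\lambda(\mu_s)$. Since $[x,\mu_s]=[x,\mu]$, equivariance gives the derivative of $\tilde\mu\otimes\chi_\lambda(\tilde\mu)X$ at $\mu_s$ in the direction $[x,\mu]$. Differentiating it in $s$, we see that the mixed second derivative is
\begin{equation}\label{three}
[x,\mu]\otimes\chi'X+\mu\otimes[x,\chi']X+v\otimes[x,\chi]X.
\end{equation}
Because $\xi$ commutes with $\mu_s$, it commutes with $\nabla\Phi(\mu_s)$ and with $\chi_\lambda(\mu_s)$. On the $i\theta$-eigenspace of $\xi$ with $\lambda+\theta\neq0$, the operator $\chi_\lambda(\mu_s)$ equals $\mathrm{sign}(\lambda+\theta)$ for all small $s$. So $\chi'$ preserves the eigenspace with $\theta=-\lambda$ and vanishes on all the others.

Consequently, the first term of \eqref{three} contributes only the frequencies $\pm\vartheta$ to $\phi$. The operator $x$ on $\cM_\C$ maps into the sum of the eigenspaces with $\theta=0,\pm\vartheta$, and it vanishes on the other eigenspaces. So for $\lambda=0$ the last two terms contribute only the frequencies $0,\pm\vartheta$.

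For $\lambda\neq0$ we have $0<|\lambda|<\vartheta$, so $[x,\chi']=0$. Let $X_0$ and $X_\pm$ be the components of $X$ with $\theta=0$ and $\theta=\pm\vartheta$. Then $xX_0=0$, while $xX_\pm=\eta\,(u^*X_\pm)$ lies in $\ker\xi$. Hence
$$[x,\chi]X=2xX_+\quad\mbox{if }\lambda<0,\qquad[x,\chi]X=-2xX_-\quad\mbox{if }\lambda>0.$$
Since $b$ is real and $X_-=\overline{X_+}$, it follows from \eqref{fiber} that, up to terms with frequencies $0,\pm\vartheta$,
$$\phi(t)=4\,\mathrm{Im}\sum_{\lambda<0}e^{i\lambda t}\,b_\lambda\big(\Ad_gv\otimes\iota(g\eta)\big),\qquad\mbox{where }\iota(\eta)=\eta\,(u^*X_+).$$
So all the coefficients in this sum vanish, for every $\eta\in E^\perp$.

The map $\iota$ is $G$-equivariant, and we claim that it is nonzero. Indeed,
$$2u^*X_+=u^*X+i\vartheta^{-1}(\xi u)^*X.$$
If this vanished, then $u$ and $\xi u$ would be orthogonal to the standard frame. As $\mu\in\fm$, we would get $\langle\mu u,\xi u\rangle=0$, contrary to \eqref{even}. We have now contradicted Lemma \ref{generic}, applied to $gE$, $\iota$ and $\Ad_gv$.
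\end{proof}

\subsection{Positivity of the flag curvature}

\begin{lemma}\label{strict}
There is $c_3>0$ such that
$$\int_1^2\mathrm{dist}\big(U(0)+tU'(0),\Lambda_\delta(t)\big)^2dt\geq c_3\delta^2\|U\|^2$$
for all small $\delta>0$ and all horizontal sections $U$ of the curves $\Lambda_\delta$.
\end{lemma}

\begin{proof}
Suppose not. Then there are numbers $\delta_j\to0$, points $z_j\in\Sigma\cap(G\times\fm)$, and affine curves $(q_j(t),p_j(t))$ in $D_{z_j}$ of norm one with $p_j(t)\in\fm$, for which the integral is $o(\delta_j^2)$. We may assume that $z_j\to z$ and $(q_j,p_j)\to(q,p)\neq0$. Let $B_j$, $C_j$, $F_j$ and $\mathcal D_j$ be the objects attached to $z_j$, and put
$$L_j(t)=e^{-tB_j}\big(q_j(t)+C_j(t)p_j(t)\big).$$
By \eqref{T} and \eqref{graph},
\begin{equation}\label{limit}
L_j+\delta_jF_jp_j=o(\delta_j)\qquad\mbox{in }L^2[1,2].
\end{equation}
In the limit, $q(t)+C(t)p(t)=0$, so $p\neq0$. On an eigenspace of $B$ with eigenvalue $i\theta\neq0$, the operator $A$ is invertible and $C(t)=(e^{i\theta t}-1)A/(i\theta)$. As $C(t)p(t)$ is affine, $p$ has no component there. So $p(t)=w_0+tw_1$, where $w_0,w_1\in\fm\cap\mu^\perp$ commute with $\xi$.

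Both $e^{-tB_j}$ and $e^{-tB_j}C_j(t)$ are annihilated by $\frac d{dt}(\frac d{dt}+B_j)$. Hence $\mathcal D_jL_j=0$. Dividing \eqref{limit} by $\delta_j$ and passing to the limit in the sense of distributions, we get
$$\mathcal D\big(F(t)w_0+tF(t)w_1\big)=0$$
on $(1,2)$, and then on $\R$ by analyticity. The left side is $t\,\mathcal D(Fw_1)$ plus a bounded function. So the trigonometric sum $\mathcal D(Fw_1)$ vanishes, and $w_1=0$ by Lemma \ref{key}. The same lemma then gives $w_0=0$. This contradicts $p\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{estimate} and Lemma \ref{strict}, every horizontal section of $\Lambda_\delta$ satisfies
$$Q(U)\geq(c_1c_3\delta^2-c_2\delta^3)\|U\|^2.$$
Fix a small $\delta>0$ for which the coefficient is positive. The differential of $\Psi_\delta$ carries $\Lambda_\delta$ to the Jacobi curve of $h_\delta$ at $\Psi_\delta(z)$. It identifies the horizontal sections of the two curves, and it multiplies $Q$ by a positive factor. By Section \ref{lift}, the Hamiltonian induced by $h_\delta$ on $G/H$ satisfies the assumption of Lemma \ref{jacobi}. So it is dual to a Finsler metric of positive flag curvature.
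\end{proof}

\section{Proof of Theorem \ref{main2}}

As in \cite{Xu17}, we use different Killing vector fields in different cones of directions. To keep $K\geq0$, we make these cones disjoint and turn on each field by a convex function of its momentum.

\begin{lemma}\label{caps}
For sufficiently small $r>0$, the unit sphere of $\fg$ contains a finite centrally symmetric set $\{x_j\}$ with the following properties.
\begin{enumerate}
\item The closed caps of radius $r$ centered at the $x_j$ are disjoint.
\item For each great circle $\mathcal C$ and each hyperplane $N\subset\fg$, there is $x_j\notin N$ with $\mathrm{dist}(x_j,\mathcal C)<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the projective space of $\fg$, of dimension $d$. Take a Poisson process of intensity $r^{-d}$, and delete every point which has another point of the process within distance $3r$. Then (1) holds.

Fix $(\mathcal C,N)$, and choose $\lfloor1/(10r)\rfloor$ points of $\mathcal C$ at mutual distances greater than $20r$. For each chosen point $o$, there is a ball of radius $r/8$ which lies within $r/2$ of $o$ and at distance at least $r/8$ from $N$. Consider the event that the process has exactly one point within $5r$ of $o$, and that this point lies in the small ball. Such a point is not deleted. These events are independent, and their probabilities have a positive lower bound independent of $r$. So the probability that none of them occurs is at most $e^{-c/r}$ for some $c>0$.

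The set of pairs $(\mathcal C,N)$ has an $r/10$-net whose size is polynomial in $1/r$. For small $r$, with positive probability one of the events occurs for every pair in the net. This implies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\phi$ be a smooth function on $\R$ with $\phi=0$ on $(-\infty,\cos r]$ and $\phi''>0$ on $(\cos r,\infty)$. Consider the right $H$-invariant Hamiltonian
$$h(g,\mu)=|\mu|\Big(1+\epsilon\sum_j\phi\big(\langle\Ad_g\mu,x_j\rangle/|\mu|\big)\Big).$$
For small $\epsilon>0$ it is dual to a reversible Finsler metric on $G/H$. This metric tends to the normal homogeneous one as $\epsilon\to0$.
\smallskip

\noindent\textbf{Claim 1:} \emph{We have $K\geq0$. If a flag has zero curvature, and its pole and transverse direction correspond to $\mu$ and $p$ under the Legendre map and its differential, then $[\mu,p]=0$.}

Near a given trajectory at most one summand, with center $x$, is nonzero. On $\Sigma$ the function $\sigma=\langle\Ad_g\mu,x\rangle$ is a first integral there, and
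$$\varphi_t(g,\mu)=(e^{t\beta x}ge^{t\alpha\mu},\mu),\qquad\beta=\epsilon\phi'(\sigma),\quad\alpha=1+\epsilon\phi(\sigma)-\sigma\beta>0.$$
Freezing $\alpha$ and $\beta$ at their values at $z$ gives a flow $\varphi_t^0$ of the form \eqref{flow}, with $\Phi=\alpha|\mu|$ and $a=\beta x$. Put $c=\epsilon\phi''(\sigma)\geq0$ and $Y=(\Ad_g^{-1}x-\sigma\mu,0)\in D_z$. Then $\omega(\cdot,Y)=d\sigma$ on $D_z$, and
$$d\varphi_t=d\varphi_t^0\circ(I+tc\,Y\otimes d\sigma).$$
So the sections of the Jacobi curve are
$$U(t)=U_0(t,p(t))-tc\,m(t)Y,\qquad\mbox{where }m(t)=d\sigma(U_0(t,p(t))).$$
By \eqref{kernel},
$$\frac{\omega(U(t),U(s))}{t-s}=\alpha\int_0^1\langle e^{\rho tB}p(t),e^{\rho sB}p(s)\rangle\,d\rho+c\,m(t)m(s),$$
where $B=\alpha\,\ad\,\mu$. Therefore
$$Q(U)=\alpha\int_0^1|p'(0)+\rho Bp(0)|^2d\rho+c\,m'(0)^2.$$
This is non-negative, and it vanishes only if $[\mu,p(0)]=0$. Claim 1 now follows from \eqref{QK} and Section \ref{lift}.
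\smallskip

\noindent\textbf{Claim 2:} \emph{The (FP) condition is satisfied.}

Identify the tangent and cotangent spaces at $gH$ with $\fm$ by means of $g$, and transport the caps by $\Ad_g^{-1}$. The Legendre map induces a diffeomorphism of the unit sphere of $\fm$. It is the identity outside the caps, so it preserves each cap.

Assume that a plane $\mathbf P\subset\fm$ has zero flag curvature for all its poles. By Claim 1, the Legendre image $\mu(t)$ of its unit circle satisfies $[\mu,\mu']=0$. The circle has an open arc outside all the caps, so $\mathbf P$ is commutative.

Since $\pi_1(G/H)$ is finite, $\fm$ contains no nonzero central element of $\fg$. A vector of $\fm$ which commutes with $\fm$ is central, by the invariance of the inner product. Hence
$$N_0=\{x\in\fg:[\mathrm{pr}_\fm\Ad_g^{-1}x,\mathbf P]=0\}$$
is a proper subspace. By Lemma \ref{caps}, the unit circle of $\mathbf P$ crosses a cap whose center $x_j$ is not in $N_0$. Put $x=\mathrm{pr}_\fm\Ad_g^{-1}x_j$.

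Along the open arc inside this cap, the pole corresponding to the unit covector $\mu$ is $y=\alpha\mu+\beta x\in\mathbf P$, with $\beta>0$. So $\mu$ is proportional to $\zeta-x$, where $\zeta=y/\beta\in\mathbf P$. As $\mathbf P$ is commutative, $[\mu,\mu']=0$ gives $[x,\zeta']=0$. At the two ends of the arc $\beta$ tends to zero, so $\zeta$ tends to infinity in two linearly independent directions. Therefore the vectors $\zeta'$ span $\mathbf P$, and $[x,\mathbf P]=0$. This contradicts $x_j\notin N_0$, which proves Claim 2 and the theorem.
\end{proof}

When $G$ is semisimple and $H$ is trivial, these metrics are right invariant. So the rank inequality in \cite{Xu19} does not extend from geodesic orbit spaces to all homogeneous Finsler spaces.

\end{document}
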